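\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\Mob{{\textsf{M\"ob}}}
\def\SU{{\mathrm{SU}}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cW{{\mathcal W}}
\def\PP{{\widetilde P}}
\def\UU{{\widetilde U}}
\def\tA{{\widetilde{\mathcal A}}}
\def\tn{{\tilde n}}
\def\dG{d\Gamma}
\def\wh{\widehat}
\def\ol{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{\Large\bf Spacelike deformations:\\ A classification for massless free fields}
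\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spacelike deformation, as introduced by Morinelli and Rehren, retains
observables on the time axis and replaces the momentum operators. We find all
such deformations of massless free fields of integer or half-integer helicities
in four dimensions. The retained observables may form any M\"obius and rotation
covariant subnet, the new momenta need not conserve the particle number, and
Lorentz covariance is not assumed. Every deformation is the gauge invariant part
of another massless free theory, whose helicities are restricted only by a
counting condition. In particular, no interaction can be generated in this way.
\end{abstract}
\parindent0mm
\parskip2mm

\section{Introduction}

A quantum field is determined by its restriction to the time axis, together with
the momentum operators that move it away from the axis. Following a suggestion
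in \cite{LMPR}, Morinelli and Rehren \cite{MR} proposed to keep the first of
these data and to vary the second. Their main result starts from the complex
massless scalar field. On the one-particle states of angular momentum
$\ell\geq h$, they make an ansatz for new momentum operators, and show that the
conformal commutation relations fix its coefficients up to signs. The outcome is
the free field of integer helicity $\pm h$.

This is a uniqueness statement within an ansatz, on a prescribed subspace of the
one-particle space. The deformed theory is therefore free by construction. To
our knowledge, it has remained open what else the scheme can produce, and above
all whether it can produce interactions, a prospect raised in \cite{MR}. There
are two unexplored possibilities: the new momenta may change the particle
number, and the retained algebras may be generated by composite fields.

In two dimensions, such things do occur. Four chiral Fermi fields admit a
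deformation whose momentum operator is quartic in the fields
(Sect.~\ref{s:out}). Likewise, besides the second-quantized endomorphisms of
Longo and Witten \cite{LW}, the half-line algebra of the free current has
endomorphisms that commute with the translations and are not second quantized
\cite{BT}.

We admit both possibilities, and determine all spacelike deformations of
massless free fields in four dimensions (Theorem~\ref{t:main}). The new momenta
are necessarily restrictions of second-quantized operators, and the deformed
theory consists of the fixed points of a compact gauge group in a massless free
theory. Conformal covariance is a consequence. For the complex scalar field, the
deformations of \cite{MR} are thus the only ones, up to symmetries of the
time-axis theory and passage to subtheories.

The main step (Sect.~\ref{s:lin}) concerns the time axis alone. A deformed
momentum operator defines a derivation of a vertex algebra of Wick polynomials,
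and we show that this derivation comes from a linear map of the basic fields. In
a unitary vertex operator algebra, every unitary subalgebra has its own stress
tensor \cite[Prop.~5.29]{CKLW}. The time-axis theory has no stress tensor, but we
find in each of its subalgebras a family of bilinear fields that can take its
place. The passage between subnets and subalgebras follows ideas of
\cite{FJ,CKLW}.

For undeformed translations, Carpi and Conti \cite{CC} have classified the
Haag-dual subsystems of nets with trivial superselection structure in terms of
gauge groups. Our last step (Sect.~\ref{s:gauge}) is a statement of this type.
We prove it directly, so that no information about sectors is needed. It uses
the duality between bilinear fields and gauge groups, familiar from \cite{BNRT},
and the Galois correspondence of \cite{ILP}.

\section{Helicity deformations}

\subsection{Background}

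A {\em helicity content} is a family $n=(n_h)_{h\in\frac12\ZZ}$ of non-negative
integers with $n_h=n_{-h}$. Infinitely many of them may be nonzero. Let $\cA^n$
be the net of massless free Bose and Fermi fields with one-particle
representation $\bigoplus_hU_h\otimes\CC^{n_h}$, where $U_h$ has helicity $h$.
Its gauge group is
$$G^n=\mathrm O(n_0)\times\prod\nolimits_{h>0}\mathrm U(n_h),$$
where $\mathrm U(n_h)$ acts on $\CC^{n_h}$ in the defining representation and on
$\CC^{n_{-h}}$ in the conjugate one. The complex scalar field has $n_0=2$ and
$n_h=0$ otherwise.

The $U_h$ extend to inequivalent irreducible representations of (a covering of)
the conformal group. The time axis is preserved by $\Mob\times\SU(2)$, where
$\Mob$ stands for the double cover of the M\"obius group. One has
\cite{BDL,LMPR}
\begin{equation}\label{branch}
U_h\vert_{\Mob\times\SU(2)}=\bigoplus\nolimits_{\ell\in|h|+\NN_0}
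U^{(\ell+1)}\otimes D^{(\ell)},
\end{equation}
where $U^{(d)}$ has lowest weight $d$ and $D^{(\ell)}$ has spin $\ell$. Let $O_I$
be the doublecone spanned by an interval $I$ of the axis. The time-axis net
$A^n(I):=\cA^n(O_I)$ is generated by
\begin{equation}\label{mult}
m_\ell(n):=n_{-\ell}+n_{-\ell+1}+\dots+n_\ell
\end{equation}
spin-$\ell$ multiplets of generalized free fields of dimension $\ell+1$, for each
$\ell\in\frac12\NN_0$.\footnote{For all $h\in\frac12\ZZ$, (\ref{branch}) can also
be read off from the eigenspaces $D^{(|h|+k/2)}\otimes D^{(k/2)}$ of the
conformal Hamiltonian, with eigenvalues $|h|+1+k$ \cite{Ma}. The fields on the
axis generate $\cA^n(O_I)$ because they generate a cyclic subalgebra that is
invariant under the modular group.}

\subsection{Preliminaries about fields on the time axis}
\label{s:prel}

More generally, let $K=(K_d)$, $d=1,\frac32,2,\dots$, be any sequence of
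finite-dimensional Euclidean spaces. Let $\cK_d$ be their complexifications,
$\cK$ the Hilbert sum of these, and $E_d$ the projection onto $\cK_d$. An
operator on $\cK$ is {\em real} if it commutes with complex conjugation. Let
$\cF$ be the Fock space over $L^2(\RR_+,dp/p)\otimes\cK$, with Bose statistics
for integer $d$ and Fermi statistics otherwise, and with Hamiltonian
$P_0=\dG(p)$. For $\xi\in K_d$, a hermitian generalized free field $\phi_\xi$,
quasiprimary of dimension $d$, is defined by
$$\phi_\xi(f)\Omega=\frac{(ip)^d\wh f(p)}{\sqrt{(2d-1)!}}\otimes\xi,\qquad
\wh f(p)=\int e^{ipt}f(t)\,dt.$$
We extend $\xi\mapsto\phi_\xi$ linearly to $\cK_d$, and write $\phi_\alpha$ for
the fields of an orthonormal basis of $K_d$. These fields generate a
graded-local M\"obius covariant net $A=A_K$. In particular $A^n=A_{K^n}$, where
$\SU(2)$ acts orthogonally on $K^n_{\ell+1}$, and $\cK^n_{\ell+1}$ consists of
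$m_\ell(n)$ copies of $D^{(\ell)}$.

{\bf Wick polynomials.} We use the coordinate $z=it$ and put $\partial=d/dz$. The
two-point function of $\phi_\xi(z)$ and $\phi_\eta(z')$ is then
$(\xi,\eta)(z-z')^{-2d}$. Let $W$ be the span of the fields $\partial^j\phi_\xi$.
The space $V=V(K)$ of Wick polynomials is the free graded-commutative algebra
over $W$. It is graded by the {\em degree}, and also by the {\em weight} (scaling
dimension) $L_0$, whose eigenspaces are finite-dimensional. Hermitian
conjugation $*$ reverses products, and
$(\partial^j\phi_\alpha)^*=(-1)^j\partial^j\phi_\alpha$. An even linear map $Z$
of $W$ extends to a derivation $\dG(Z)$ of the Wick product. Examples are
$\partial$, $L_0$, and $L_1$, where
$L_1\partial^j\phi_\xi=j(2d+j-1)\partial^{j-1}\phi_\xi$. The kernel of $L_1$
consists of the quasiprimary fields.

The operator product expansion $a(z)b(0)=\sum_mz^{-m-1}(a_{(m)}b)(0)$, computed
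by Wick's theorem, makes $V$ a unitary M\"obius vertex superalgebra, cf.\
\cite{Ka,RTT}. Its inner product is the Fock inner product in which the modes of
$\phi_\alpha(z)=\sum_r\phi_{\alpha,r}z^{-r-d}$ satisfy
$\phi_{\alpha,r}^*=\phi_{\alpha,-r}$. If $a$ has integer weight $w$, its zero
mode is $o(a):=a_{(w-1)}$. If $a$ or $b$ is even, then
\begin{equation}\label{skew}
a_{(m)}b=\sum\nolimits_{j\geq0}\frac{(-1)^{m+j+1}}{j!}\,
\partial^j\big(b_{(m+j)}a\big).
\end{equation}
A {\em unitary subalgebra} is a vertex subalgebra stable under $L_0$, $L_1$ and
$*$. Its modes, and $\partial$, preserve its orthogonal complement. Its
{\em support} is the smallest sequence $K'$ of subspaces $K'_d\subset K_d$ such
that it is contained in $V(K')$. It is {\em full} if $K'=K$.

{\bf Subnets.} Let $B\subset A$ be a M\"obius covariant subnet, and $e$ the
projection onto its vacuum subspace $\cF_B$. We identify $B(I)$ with its
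restriction to $\cF_B$. Put $H(I)=\ol{A(I)_{\rm sa}\Omega}$ and
$H_B(I)=\ol{B(I)_{\rm sa}\Omega}$. Let $\cD$ be the span of the vectors
$v(f)\Omega$ with $v\in V$, $f\in C_c^\infty(\RR)$. We use three standard facts.

(F1) $B(I)\Omega$ is dense in $\cF_B$, and $H(I)\cap iH(I)=\{0\}$. The modular
groups of $A(I)$ and $B(I)$ are given by the M\"obius transformations preserving
$I$; for $I=\RR_+$, these are the dilations \cite{BGL,CKL}. By Takesaki's theorem
\cite{Ta}, $e$ implements conditional expectations $A(I)\to B(I)$. Hence
$$B(I)=\{x\in A(I):x\Omega\in\cF_B\},\qquad H_B(I)=eH(I)=H(I)\cap\cF_B.$$

(F2) Let $Q_m$ be the space of quasiprimary fields of weight $m>0$. The
decomposition of $\cF$ under $\Mob$ reads
$$\Omega^\perp\cong L^2(\RR_+,dp/p)\otimes\bigoplus\nolimits_mQ_m,\qquad
a(f)\Omega=(ip)^m\wh f(p)\otimes a\quad(a\in Q_m).$$
The inner product on $Q_m$ is real on hermitian fields. Translations and
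dilations act irreducibly on the first factor, and trivially on the second.

(F3) Wick polynomials are graded-local relative to $A$. If $\Psi\in\cD$,
$x\in A(J)$, and $f$ vanishes near $\ol J$, then for $v$ and $x$ of definite
parity
\begin{equation}\label{rel}
(v(f)^*\Psi,x\Omega)=\pm(\Psi,x\,v(f)\Omega),
\end{equation}
with the minus sign if both are odd. Moreover, $H(I)$ is the closed real span of
the vectors $v(f)\Omega$ with $v=v^*$ and $f$ real and supported in $I$. (This
span lies in $H(I)$ by point splitting. It is total and invariant under the
modular group, hence dense in $H(I)$.)

\subsection{Main result}

The following definition keeps the features of the construction in
\cite[Sect.~2]{MR}: the deformed theory lives on a subspace, its time-axis
algebras are inherited from the given theory, and $\Mob\times\SU(2)$ is
undeformed.

\begin{definition}\label{d:def}
A spacelike deformation of $\cA^n$ consists of a $\Mob\times\SU(2)$-covariant
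subnet $B\subset A^n$ and a unitary representation $\UU(\vec x)=e^{ix^k\PP_k}$ of
$\RR^3$ on $\cF_B$, with the following properties.\\[1mm]
(D1) $\UU$ commutes with the time translations, the $\PP_k$ transform as a vector
under the rotations, and $\sum_k\PP_k^2\leq P_0^2$.\\[1mm]
(D2) The algebras $\tA(O_I+\vec x):=\UU(\vec x)B(I)\UU(\vec x)^*$ satisfy
isotony.\\[1mm]
(D3) Their even elements commute at spacelike distance.
\end{definition}

\begin{theorem}\label{t:main}
Let $n$ be a helicity content.\\[1mm]
(i) For a helicity content $\tn$, an $\SU(2)$-equivariant isometry
$\iota:K^\tn\to K^n$ exists if and only if
\begin{equation}\label{count}
m_\ell(\tn)\leq m_\ell(n)\qquad\hbox{for all }\ell\in\tfrac12\NN_0.
\end{equation}
It is unique up to an equivariant orthogonal map of $K^n$. For every closed
subgroup $G\subset G^\tn$, the isometry $\Gamma(\iota)$ carries the fixed-point
net $(\cA^\tn)^G$, with its translations, to a spacelike deformation of
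$\cA^n$.\\[1mm]
(ii) Every spacelike deformation of $\cA^n$ is of this form. It determines $\tn$,
and it determines $(\iota,G)$ up to the replacement by $(\iota g,g^{-1}Gg)$ with
$g\in G^\tn$. In particular, it extends to a conformally covariant net.\\[1mm]
(iii) Suppose that $\tA$ is extended to an isotonous graded-local net on all
doublecones, covariant under a representation of the (covering of the)
Poincar\'e group that extends the given translations and rotations. Then this
representation is the one inherited from $\cA^\tn$.
\end{theorem}

For the complex scalar field, $m_\ell(n)$ is $2$ for integer $\ell$ and $0$
otherwise. So (\ref{count}) says that $\tn$ has only integer helicities, and
$\sum_h\tn_h\leq2$. This gives the following list.

\begin{corollary}
Up to the symmetry group $\prod_\ell\mathrm O(2)$ of the time-axis theory, the
spacelike deformations of the complex massless scalar field with $B\neq\CC$
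are:\\[1mm]
(a) the real scalar field and its even part;\\[1mm]
(b) the fixed points of the complex scalar field under a closed subgroup of
$\mathrm O(2)$;\\[1mm]
(c) the fixed points of the helicity-$h$ deformation of \cite{MR},
$h=1,2,\dots$, under a closed subgroup of the duality rotations $\mathrm U(1)$.
\end{corollary}

Proof of (i) of the Theorem: $K^n_{\ell+1}$ and $K^\tn_{\ell+1}$ are multiples of
the same real irreducible representation of $\SU(2)$, which gives the assertions
about $\iota$. Because $\iota$ preserves the spin, it preserves the dimension
$d=\ell+1$. Thus $\phi_\xi\mapsto\phi_{\iota\xi}$ embeds $A^\tn$, and with it
$(A^\tn)^G$, as a covariant subnet of $A^n$. Properties (D1)--(D3) are inherited
from $\cA^\tn$. \qed

Parts (ii) and (iii) are proved in Sect.~\ref{s:alg}.

\section{Linearity of the deformed momenta}
\label{s:lin}

In this section, $K$ is arbitrary as in Sect.~\ref{s:prel}, and rotations play no
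role.

\begin{proposition}\label{p:lin}
Let $B\subset A_K$ be a M\"obius covariant subnet.\\[1mm]
(i) $V_B:=\{v\in V:v(f)\Omega\in\cF_B\hbox{ for all }f\}$ is a unitary
subalgebra. If $K^B$ is its support, then $B\subset A_{K^B}$.\\[1mm]
(ii) Let $\PP$ be self-adjoint on $\cF_B$ and commute with the time translations
and the Bose-Fermi grading. Assume that $|\PP|\leq P_0$, and that for all $s$ and
all $t_1<t_2$
\begin{equation}\label{speed}
e^{is\PP}B\big((t_1,t_2)\big)e^{-is\PP}\subset B\big((t_1-|s|,t_2+|s|)\big).
\end{equation}
Then there is a unique real self-adjoint contraction $X$ on $\cK^B$ with
$X\cK^B_d\subset\cK^B_{d-1}\oplus\cK^B_d\oplus\cK^B_{d+1}$ such that
$$e^{is\PP}=\Gamma\big(e^{is\,p\otimes X}\big)\big\vert_{\cF_B}.$$
(iii) If two such operators $\PP$ commute, so do the corresponding operators $X$.
\end{proposition}

We first prove an algebraic version (Sects.~\ref{s:bil} and \ref{s:der}), and
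then reduce the Proposition to it (Sect.~\ref{s:uni}).

\subsection{Bilinear fields}
\label{s:bil}

Put $\Theta_d^{a,b}=\sum_\alpha\partial^a\phi_\alpha\,\partial^b\phi_\alpha$,
summed over a basis of $K_d$. From the mode expansion, $o(\Theta_d^{a,b})$ is
$\dG$ of the map that multiplies $\partial^j\phi_\xi$, $\xi\in K_d$, by
\begin{equation}\label{zero}
\binom{2d-1+j}{j}\Big[(j)_a(-j-2d)_b+(-1)^{2d}(-j-2d)_a(j)_b\Big]
\end{equation}
and annihilates the fields of other dimensions. Here
$(x)_a=x(x-1)\cdots(x-a+1)$. For a real symmetric matrix $S$ on $K_d$, put
$$\Theta(S)=\tfrac12\sum S_{\alpha\beta}\,\phi_\alpha\phi_\beta\quad(d\in\ZZ),
\qquad
\Theta(S)=\tfrac1{2d}\sum S_{\alpha\beta}\,\partial\phi_\alpha\,\phi_\beta
\quad(d\notin\ZZ).$$
This field is hermitian and quasiprimary of weight $2\lceil d\rceil$. Its zero
mode is $\dG$ of the map $\partial^j\phi_\xi\mapsto q_j\,\partial^j\phi_{S\xi}$,
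where
\begin{equation}\label{q}
q_j=\binom{2d-1+j}{j}\quad(d\in\ZZ),\qquad
q_j=\frac{d+j}{d}\binom{2d-1+j}{j}\quad(d\notin\ZZ).
\end{equation}
For $d=1$, $q_j=1+j$ is the weight. For $d>1$, $q_j$ is a strictly convex
function of $j\geq0$. We write $\Theta_N$ for $\Theta(S)$ when $S$ is the
projection onto $N\subset K_d$, and $\Theta_d:=\Theta_{K_d}$. Then
\begin{equation}\label{idem}
o(\Theta_N)\Theta_N=\lambda_d\,\Theta_N,\qquad
\lambda_d=2\quad(d\in\ZZ),\qquad\lambda_d=2d+3\quad(d\notin\ZZ).
\end{equation}

\begin{lemma}\label{l:theta}
A full unitary subalgebra $V'\subset V$ contains $\Theta_d$ for every $d$.
\end{lemma}

Proof: We first note that a unitary subalgebra $V'$ is full if and only if
\begin{equation}\label{full}
\Theta_{\RR\xi}\not\perp V'\qquad\hbox{for all $d$ and all }0\neq\xi\in K_d.
\end{equation}
Indeed, $\Theta_{\RR\xi}$ is orthogonal to $V(\xi^\perp)$. Conversely, if
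$\Theta_{\RR\xi}\perp V'$, then (\ref{skew}) gives $o(\Theta_{\RR\xi})b\perp V'$
for $b\in V'$. Since $o(\Theta_{\RR\xi})$ is positive with kernel $V(\xi^\perp)$,
it follows that $V'\subset V(\xi^\perp)$.

Let $d_0$ be minimal with $K_{d_0}\neq0$, and $k=\lceil d_0\rceil$. We claim that
$\Theta_N\in V'$ for some nonzero subspace $N$ of $K_{k-1/2}$ or of $K_k$. (It is
understood that $K_{1/2}=0$.)

Because $3d_0>2k$, fields of weight $2k$ have degree at most $2$. The hermitian
quasiprimary ones are
$$u=\Theta(R)+\Theta(S)+i\sum C_{\alpha\beta}\,\psi_\alpha\chi_\beta+\phi_\zeta.$$
Here $R$ acts on $K_{k-1/2}$ and $S$ on $K_k$; $\psi_\alpha$ and $\chi_\beta$ are
the basic fields of dimensions $k-\frac12$ and $k+\frac12$; $C$ is a real matrix;
and $\zeta\in K_{2k}$. By (\ref{full}), $V'$ contains such a field with
$(R,S)\neq0$. The zero mode of $\phi_\zeta$ vanishes. That of the third term
annihilates $\psi_\alpha$, and maps
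$$\chi_\beta\mapsto i\sum\nolimits_\alpha C_{\alpha\beta}\,\partial\psi_\alpha,
\qquad\partial\psi_\alpha\mapsto
-i(2k-1)\sum\nolimits_\beta C_{\alpha\beta}\,\chi_\beta.$$
Therefore the map $u\mapsto o(u)u$, which preserves $V'$, is given by
$$(R,S,C,\zeta)\mapsto\big((2k+2)R^2+(2k-1)CC^T,\ 2S^2,\ 2RC,\ 0\big).$$
It preserves the condition $(R,S)\neq0$. After one step, either $R=C=0$, or
$R\neq0$. In the second case, each further step multiplies the ratio
$\|C\|/\|R\|$ of operator norms by at most $1/(k+1)$. A limit point of the
normalized iterates is thus a nonzero field $u=\Theta(R)+\Theta(S)\in V'$.

For this field, $o(u)^ju=\Theta((2k+2)^jR^{j+1})+\Theta(2^jS^{j+1})$. Choose a
polynomial without constant term that equals $1$ at all nonzero eigenvalues of
$(2k+2)R$ and $2S$. The corresponding linear combination is
$$v=\tfrac1{2k+2}\Theta_N+\tfrac12\Theta_{N'}\in V',$$
where $N$ and $N'$ are the ranges of $R$ and $S$. If one of them is zero, the
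claim is proved.

Otherwise $k\geq2$. With summation over bases of $N$ and $N'$ understood,
$\partial^2v$ is a combination, with nonzero coefficients, of
$$\partial^2\psi\,\partial\psi,\qquad\partial^3\psi\,\psi,\qquad
\partial\phi\,\partial\phi,\qquad\partial^2\phi\,\phi.$$
These are eigenvectors of $o(v)$. By (\ref{q}), the first eigenvalue is
$\frac{2k^2+5k+1}{2k+2}$. This is less than the third eigenvalue $2k$, because
$(2k+1)(k-1)>0$. By convexity, the second exceeds the first, and the fourth
exceeds the third. Hence $\partial^2\psi\,\partial\psi\in V'$. Applying $L_1^2$
gives a nonzero multiple of $\Theta_N$, and the claim is proved.

Now $V(N^\perp)$ is the kernel of $o(\Theta_N)$, so the orthogonal projection
onto it preserves $V'$. This projection fixes $\Theta_{\RR\xi}$ for $\xi\perp N$.
By (\ref{full}), $V'\cap V(N^\perp)$ is therefore a full unitary subalgebra of
$V(N^\perp)$, and the argument can be repeated. After finitely many steps, any
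given $K_d$ is exhausted by mutually orthogonal subspaces $N$ with
$\Theta_N\in V'$. The sum of these fields is $\Theta_d$. \qed

Let $\pi_{d,j}$ be the projection of $W$ onto $\{\partial^j\phi_\xi:\xi\in\cK_d\}$.

\begin{lemma}\label{l:bil}
(i) Let $d>1$. A subspace of $V$ that contains $\Theta_d$ and is stable under
$\partial$ and $o(\Theta_d)$ contains all $\Theta_d^{a,b}$.\\[1mm]
(ii) On the fields of weight below any given bound, $\dG(\pi_{d,j})$ is a linear
combination of the operators $o(\Theta_d^{a,b})$.\\[1mm]
(iii) Let $V'$ be a full unitary subalgebra, and let $Z:W\to W$ raise the weight
by an integer $r>0$. Then $Z\partial^a\phi_\alpha$ is determined by the value of
$\dG(Z)$ on one element of $V'$, which depends only on $a$, $d$ and $r$. In
particular, $\dG(Z)\vert_{V'}=0$ implies $Z=0$.
\end{lemma}

Proof: (i) In the Bose case, $\partial^m\Theta_d$ is a combination of the
$\Theta_d^{a,b}$ with $a\geq b$, $a+b=m$, with positive coefficients. In the
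Fermi case, it is a combination of those with $a>b$, $a+b=m+1$, with coefficients
proportional to $\binom mb-\binom m{b-1}>0$. These terms are eigenvectors of
$o(\Theta_d)$, and their eigenvalues $q_a+q_b$ are distinct by strict
convexity.\\[1mm]
(ii) For $\Theta_d^{a,a}$ (Bose) or $\Theta_d^{a+1,a}$ (Fermi), the number
(\ref{zero}) vanishes for $j<a$ and is nonzero for $j=a$. This triangular system
can be inverted on any finite range of $j$.\\[1mm]
(iii) For $d=1$, $Z\partial^a\phi_\alpha$ is the coefficient of $\phi_\alpha$ in
$\dG(Z)\partial^a\Theta_1$. For $d>1$, it is the coefficient of
$\partial^b\phi_\alpha$ in $\dG(Z)\Theta_d^{a,b}$, where $b=a+r+1$. In both cases
no other term contributes, by comparison of weights. The fields used lie in $V'$
by Lemma~\ref{l:theta} and (i). \qed

\subsection{Derivations}
\label{s:der}

A derivation of a vertex algebra is a linear map with
$\delta(a_{(m)}b)=(\delta a)_{(m)}b+a_{(m)}\delta b$ for all $m\in\ZZ$. It
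annihilates $1$ and commutes with $\partial$.

\begin{proposition}\label{p:der}
Let $\delta$ be a derivation of a full unitary subalgebra $V'$ that raises the
weight by $1$. Then $\delta=\dG(Z)\vert_{V'}$ for a unique map $Z:W\to W$ raising
the weight by $1$. This map commutes with $\partial$, and for $a,b\in W$
\begin{equation}\label{inv}
(\Omega,(Za)(s)\,b(t)\Omega)+(\Omega,a(s)\,(Zb)(t)\Omega)=0.
\end{equation}
\end{proposition}

Proof: We use repeatedly that for $m\geq0$, every term of $a_{(m)}b$ contains a
contraction. Thus, if $a$ is bilinear and $b$ has degree $k$, the terms of
$a_{(m)}b$ have degree $k$ or $k-2$.

{\em Step 1: $\delta\Theta_d$ has degree at most $2$.} We argue by induction on
$d$. Let $y$ be the part of $\delta\Theta_d$ of degree $\geq3$. For $d'<d$,
applying $\delta$ to $o(\Theta_{d'})\Theta_d=0$ gives
$$o(\Theta_{d'})\,\delta\Theta_d=
-(\delta\Theta_{d'})_{(2\lceil d'\rceil-1)}\Theta_d.$$
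The right-hand side has degree at most $2$ by induction, and $o(\Theta_{d'})$
preserves the degree. Hence $o(\Theta_{d'})y=0$, which means that $y$ contains no
field of dimension $d'$. As $y$ has weight $2\lceil d\rceil+1$, it vanishes
unless $3d\leq2\lceil d\rceil+1$. This leaves $d=1$ and $d=\frac32$.

In these cases, the monomials of $y$ are products of three underived fields, of
dimensions $(1,1,1)$ and $(\frac32,\frac32,2)$, respectively. So $o(\Theta_d)y$
equals $3y$ and $2y$, respectively. Apply $\delta$ to (\ref{idem}) and use
(\ref{skew}) with the odd number $m=2\lceil d\rceil-1$:
$$\lambda_d\,\delta\Theta_d=2\,o(\Theta_d)\,\delta\Theta_d+
\sum\nolimits_{j\geq1}\frac{(-1)^j}{j!}\,
\partial^j\big((\Theta_d)_{(m+j)}\delta\Theta_d\big).$$
A trilinear term of $(\Theta_d)_{(m+j)}\delta\Theta_d$ would involve fields of
the same dimensions as $y$, but have lower weight. There is no such term, so
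$\lambda_dy=2\,o(\Theta_d)y$. This reads $2y=6y$ for $d=1$, and $6y=4y$ for
$d=\frac32$. Hence $y=0$.

{\em Step 2: construction of $Z$.} Let $\cL$ be the space of all $a\in V'$ such
that $a$ and $\delta a$ have degree at most $2$. It is closed under $\partial$
and under the products $a_{(m)}b$ with $m\geq0$. By Step~1 and
Lemma~\ref{l:bil}(i), it contains $\Theta_1$ and all $\Theta_d^{a,b}$ with $d>1$.

Fix a bound $w$. By Lemma~\ref{l:bil}(ii), and by (\ref{q}) for $d=1$, there are
finitely many $u^\nu\in\cL$ and $m_\nu\geq0$ such that
$L_0=\sum_\nu u^\nu_{(m_\nu)}$ on the fields of weight $\leq w+1$, each term
being a zero mode. For $b\in V'$ of weight $\leq w$, it follows that
$$\delta b=[L_0,\delta]\,b=-\sum\nolimits_\nu(\delta u^\nu)_{(m_\nu)}b.$$
Each normal-ordered term of $(\delta u^\nu)_{(m_\nu)}$ contains an annihilation
operator because $m_\nu\geq0$, and a creation operator because it raises the
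weight. As $\delta u^\nu$ has degree at most $2$, we get $\delta b=\dG(Z_w)b$ for
a map $Z_w$ of $W$ raising the weight by $1$.

By Lemma~\ref{l:bil}(iii), the value of $Z_w$ on a given element of $W$ is
independent of $w$ for large $w$. This defines $Z$. The same lemma gives
uniqueness and, with $r=2$, $[\partial,Z]=0$.

{\em Step 3: proof of (\ref{inv}).} It suffices to consider basic fields
$\phi_\alpha(z)$ and $\phi'_\beta(0)$ of the same statistics, with dimensions $d$
and $d'$. By homogeneity, the left-hand side of (\ref{inv}) is then
$\gamma_{\alpha\beta}z^{-\sigma}$ with $\sigma=d+d'+1$. Because $\delta$ is a
derivation, the expansion of
$$(\delta\Theta_d)(z)\,\Theta_{d'}(0)+\Theta_d(z)\,(\delta\Theta_{d'})(0)
-\delta\big(\Theta_d(z)\,\Theta_{d'}(0)\big)$$
vanishes. Because $\delta=\dG(Z)$, Wick's theorem shows that its bilinear part is
the sum of the single contractions of $\Theta_d(z)\Theta_{d'}(0)$, with
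$\gamma_{\alpha\beta}z^{-\sigma}$ in place of the two-point function. In the Bose
case, the coefficient of $\partial^2\phi_\alpha\,\phi'_\beta$ is
$\frac12\gamma_{\alpha\beta}z^{2-\sigma}$. In the Fermi case, that of
$\partial^2\phi_\alpha\,\partial\phi'_\beta$ is a nonzero multiple of
$(1+\frac\sigma2)\gamma_{\alpha\beta}z^{1-\sigma}$. Thus
$\gamma_{\alpha\beta}=0$. \qed

\subsection{Unitary implementation}
\label{s:uni}

The three-point function of $a,b,c\in V$ is the boundary value of a rational
function. Its Laurent coefficients in the difference of the last two arguments
are the two-point functions of $a$ with the fields $b_{(m)}c$. Linear relations
between three-point functions therefore pass to these coefficients. We call this
``inserting the expansion''.

Proof of Prop.~\ref{p:lin}: (i) The projection $e$ commutes with $\Mob$, so in
(F2) it acts by a projection on each $Q_m$. Hence $e\cD\subset\cD$, and $V_B$ is
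spanned by $1$ and the spaces $\partial^jeQ_m$. It is thus stable under $L_0$ and
$L_1$. By (F3) and $H(I)\cap iH(I)=\{0\}$, a field $v$ is hermitian if and only
if $v(f)\Omega\in H(I)$ for all real $f$ supported in $I$. Since $e$ preserves
$H(I)$, $V_B$ is stable under $*$.

Let $b\in V_B$ and $\Psi\in(1-e)\cD$. By (\ref{rel}), $b(f)^*\Psi$ is orthogonal
to $B(J)\Omega$, and hence to $\cF_B$. Consequently $b(f)$ maps $e\cD$ into
$\cF_B$. Inserting the expansion, we see that $V_B$ is a subalgebra. Finally,
$\cF_B$ lies in the Fock space of $K^B$, so that $B\subset A_{K^B}$ by (F1).

(ii) We may now assume $K=K^B$.

{\em Step 1: $\PP$ acts on $V_B$.} We use Borchers' theorem \cite{Bo}: if a
one-parameter group $T(s)$ with positive generator fixes a cyclic and separating
vector of $\cM$, and $T(s)\cM T(s)^*\subset\cM$ for $s\geq0$, then
$\Delta^{it}T(s)\Delta^{-it}=T(e^{-2\pi t}s)$. By (\ref{speed}), this applies to
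$\cM=B(\RR_+)$ and the generator $P_0+\PP$. So $\PP$ scales like $P_0$ under
dilations. By (F2), $\PP=p\otimes Y$ on $\cF_B\ominus\CC\Omega$, with a
contraction $Y$ on $\bigoplus_meQ_m$.

Let $b\in eQ_k$ and $a\in eQ_m$ be hermitian. Let $f$ be real, compactly
supported in a bounded open interval $I$, with $\wh f(0)\neq0$. By (\ref{speed})
and (F1), $e^{is\PP}b(f)\Omega\in H(I)$ for small $s$. Hence
\begin{equation}\label{inH}
i\PP\,b(f)\Omega=(ip)^{k+1}\wh f\otimes Yb\ \in H(I).
\end{equation}
By (F2) and (F3), the component along $a$ of a vector in $H(I)$ is a limit of
functions $(ip)^m\wh g$, with $g$ real and supported in $I$. On such $g$, the
norm of $(ip)^m\wh g$ dominates a multiple of $\|g\|_{L^2}$, because the low
frequencies are controlled by $|\wh g|^2\leq|I|\,\|g\|_{L^2}^2$. The limit is
therefore again of the form $(ip)^m\wh g$, with $g\in L^2(I)$. It follows that
$(a,Yb)\,p^{k+1-m}\wh f(p)$ is bounded as $p\to0$, so $(a,Yb)=0$ for $m>k+1$. By
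the grading, it also vanishes for $m-k\notin\ZZ$.

Thus (\ref{inH}) is created by a finite sum of derivatives of quasiprimary
fields. We obtain a map $\delta:V_B\to V_B$, raising the weight by $1$, with
$$\PP\,v(f)\Omega=(\delta v)(f)\Omega.$$
By (\ref{inH}), $i\delta$ maps hermitian fields to hermitian fields.

{\em Step 2: $\delta$ is a derivation.} Let $b\in V_B$ have definite parity,
$\Psi\in e\cD$, and let $f$ vanish near $\ol J$. Consider $x\in B(J)$ of definite
parity, obtained by averaging $e^{is\PP}x_0e^{-is\PP}$ with a test function of
small support, where $x_0$ is localized in a smaller interval. Then
$[\PP,x]\in B(J)$, and the vectors $x\Omega$ are total in $\cF_B$. Since
$\PP\Psi\in e\cD$, (\ref{rel}) gives
\begin{align*}
(b(f)^*\PP\Psi,x\Omega)-(b(f)^*\Psi,\PP x\Omega)
&=\pm\big(\Psi,(\PP x-[\PP,x])\,b(f)\Omega\big)\\
&=\pm\big(\Psi,x\,(\delta b)(f)\Omega\big)=((\delta b)(f)^*\Psi,x\Omega).
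\end{align*}
By (i), $b(f)^*\Psi$ lies in $\cF_B$. It also lies in the domain of $P_0$, hence
in that of $\PP$. Therefore $b(f)^*\PP\Psi-\PP b(f)^*\Psi=(\delta b)(f)^*\Psi$.
For $c\in V_B$, this yields
$$(\PP\Psi,b(f)c(g)\Omega)=
\big(\Psi,(\delta b)(f)c(g)\Omega+b(f)(\delta c)(g)\Omega\big).$$
Inserting the expansion, we find that $\delta$ is a derivation.

{\em Step 3: integration.} By Prop.~\ref{p:der}, $\delta=\dG(Z)\vert_{V_B}$.
Because $Z$ commutes with $\partial$ and raises the weight by $1$, it acts on
one-particle wave functions as $p\otimes X$. Here $X$ is defined on the algebraic
sum of the $\cK_d$, and maps $\cK_d$ into
$\cK_{d+1}\oplus\cK_d\oplus\cK_{d-1}\oplus\cdots$. By the uniqueness of $Z$, $iZ$
commutes with $*$, which means that $X$ is real. Then (\ref{inv}) says that $X$
is symmetric. In particular, it changes $d$ by at most $1$.

A real symmetric operator has a self-adjoint extension. Choose one, $\wh X$,
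separately on the Bose and Fermi parts. The self-adjoint operator
$\dG(p\otimes\wh X)$ agrees with $\PP$ on $e\cD$. This domain is dense in $\cF_B$
and invariant under time translations. It is thus a core for $P_0$, and hence for
$\PP$. It follows that $\Gamma(e^{is\,p\otimes\wh X})$ restricts to $e^{is\PP}$
on $\cF_B$.

By Lemma~\ref{l:theta}, $\cF_B$ contains
$\Theta_d(f)\Omega=\rho(p_1,p_2)\sum_\alpha\xi_\alpha\otimes\xi_\alpha$, where
$(\xi_\alpha)$ is an orthonormal basis of $K_d$, and $\rho\neq0$ almost
everywhere if $f\neq0$. Let $\mu(dx_1,dx_2)$ be the joint spectral measure of
$\wh X\otimes1$ and $1\otimes\wh X$ in $\sum_\alpha\xi_\alpha\otimes\xi_\alpha$.
The bound $|\PP|\leq P_0$ gives $|p_1x_1+p_2x_2|\leq p_1+p_2$ for almost all
$p_1,p_2>0$ and $\mu$-almost all $(x_1,x_2)$. Letting $p_2\to0$, we get
$|x_1|\leq1$. The first marginal of $\mu$ is the sum of the spectral measures of
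$\wh X$ in the vectors $\xi_\alpha$. As $d$ was arbitrary, $\|\wh X\|\leq1$. The
uniqueness of $X$ follows from that of $Z$.

(iii) The two derivations commute, so $\dG([Z,Z'])$ vanishes on $V_B$. Now apply
Lemma~\ref{l:bil}(iii) with $r=2$. \qed

\section{Field algebras}
\label{s:alg}

Let $(B,\UU)$ be a spacelike deformation of $\cA^n$. Each $\PP_k$ satisfies the
hypotheses of Prop.~\ref{p:lin}(ii): the inclusion (\ref{speed}) is an instance
of (D2), and the grading is the rotation by $2\pi$. The support $K^B$ is rotation
invariant. We obtain commuting real self-adjoint contractions $X_k$ on $\cK^B$
with
$$\UU(\vec x)=\Gamma\big(e^{ip\otimes x^kX_k}\big)\big\vert_{\cF_B}.$$
By their uniqueness, the $X_k$ transform as a vector under rotations.

\subsection{Helicity content}

The undeformed theory $\cA^\nu$ is itself a spacelike deformation. So its momenta
are $\dG(p\otimes X^\nu_k)$ with real operators $X^\nu_k$ on $\cK^\nu$, which
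describe the direction of the momentum of a particle. By Wigner's construction,
$\cK^\nu=\bigoplus_h\cK_{(h)}\otimes\CC^{\nu_h}$, where $\cK_{(h)}$ is the space
of square-integrable sections of the helicity-$h$ line bundle over the sphere of
directions.

\begin{lemma}\label{l:hel}
There are a helicity content $\tn$ and an equivariant orthogonal map $\iota$ of
$K^\tn$ onto $K^B$ such that $X_k\,\iota=\iota\,X_k^\tn$.
\end{lemma}

Proof: The operator $\sum_kX_k^2$ commutes with the rotations, so it preserves
the finite-dimensional isotypic components $\cK^B_d$. Hence $\cK^B$ is the sum of
its eigenspaces $\cK^{[c]}$, with eigenvalues $c^2$, $c\geq0$. These are stable
under complex conjugation, the rotations, and the $X_k$.

Let $c>0$. On $\cK^{[c]}$, the rotations and $\vec X/c$ form a system of
imprimitivity over $S^2=\SU(2)/\mathrm U(1)$. By Mackey's theorem, it is induced
from a representation of $\mathrm U(1)$. It is thus equivalent to
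$\bigoplus_h\cK_{(h)}\otimes\CC^{\nu_h}$, and the $\nu_h$ are finite because each
spin has finite multiplicity. Complex conjugation commutes with $\vec X$ and
reverses the sign of the angular momentum, so it reverses the helicity. Hence
$\nu_h=\nu_{-h}$, and we have a unitary intertwiner $\cK^\nu\to\cK^{[c]}$.

This intertwiner can be chosen real. Write it as $T_1+iT_2$ with real
intertwiners $T_1,T_2$. On the part of helicity $\pm h$, the multiplicities are
finite, so $T_1+\lambda T_2$ is invertible there for some real $\lambda$. Its
polar part is real and unitary. The resulting orthogonal map preserves the spin,
and hence the dimension $d$. It identifies the fields belonging to $\cK^{[c]}$,
translated by $\vec x$, with the free fields of $\cA^\nu$ translated by $c\vec x$.

It remains to exclude $c\neq1$. Since $\vec X/c$ has the whole sphere as its
spectrum and $\|X_k\|\leq1$, we have $c\leq1$. Decompose the field $\Theta_d$ of
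$K^B$ as a finite sum $\sum_c\Theta_d^{[c]}$. Then
$$F(t,\vec x):=\mathrm{Im}\big(\Theta_d(0)\Omega,\UU(\vec x)\Theta_d(t)\Omega\big)
=\sum\nolimits_cF_c(t,\vec x),$$
where each term is a distribution in $t$ that depends continuously on $\vec x$.
For $c>0$, $2iF_c$ is the commutator function at $(t,c\vec x)$ of an even Wick
polynomial in massless free fields. By locality and Huygens' principle, it is
supported in $|t|=c|\vec x|$. The same holds for $c=0$, by locality on the axis.

If $\Theta_d^{[c]}\neq0$, then $F_c(t,\vec0)$ is a nonzero multiple of a
derivative of the delta function, so $F_c(\cdot,\vec x)\neq0$ for small
$\vec x\neq\vec0$. The supports for different $c$ are disjoint. On the other
hand, $\Theta_d\in V_B$ by Lemma~\ref{l:theta}. So (F1), (F3) and (D3) imply
$F=0$ for $|t|<|\vec x|$. Hence only $c=1$ occurs. \qed

\subsection{The gauge group}
\label{s:gauge}

By Lemma~\ref{l:hel}, we may regard $B$ as a subnet of $A=A^\tn$. Then $V_B$ is
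full in $V=V(K^\tn)$, and it is stable under the operators $\dG(Z_k)$ that
represent the ordinary momenta of $\cA^\tn$.

\begin{lemma}\label{l:inv}
$V_B$ contains all $G^\tn$-invariant elements of $V$.
\end{lemma}

Proof: By Lemmas~\ref{l:theta} and \ref{l:bil}(i), $V_B$ contains all
$\Theta_d^{a,b}$ with $d>1$. This is now also true for $d=1$. Indeed,
$\sum_kZ_k^2=\partial^2$ gives
$$\sum\nolimits_k\dG(Z_k)^2\,\Theta_1=
\Theta_1^{2,0}+\sum\nolimits_{k,\alpha}(Z_k\phi_\alpha)^2.$$
The fields $Z_k\phi_\alpha$ have spin $1$ and weight $2$, so they are underived
fields of dimension $2$. The two terms are thus separated by $o(\Theta_2)$, and
$\Theta_1^{2,0}\in V_B$. For this field, (\ref{zero}) equals $2(j+1)(j^2+2j+3)$,
which is strictly convex. So the proof of Lemma~\ref{l:bil}(i) applies with
$o(\Theta_1^{2,0})$ in place of $o(\Theta_1)$.

Let $\mathfrak g$ be the Lie algebra of even maps $T$ of $W$ with
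$\dG(T)V_B\subset V_B$. It contains $\partial$, $L_1$, the $Z_k$, and by
Lemma~\ref{l:bil}(ii) all $\pi_{d,j}$. Taking commutators with these projections
shows that, along with $T$, it contains the off-diagonal blocks
$\pi_{d,i}T\pi_{d',j}$, $(d,i)\neq(d',j)$.

For $R:\cK_{d'}\to\cK_d$, let $R_{ij}$ be the block
$\partial^j\phi_\xi\mapsto\partial^i\phi_{R\xi}$. Then
$[R_{ij},R'_{jl}]=(RR')_{il}$ whenever the right-hand side is off-diagonal. The
blocks of $\partial$ and $L_1$ therefore generate all $(E_d)_{ij}$ with
$i\neq j$. By commuting with these, we see that if one off-diagonal $R_{ij}$ lies
in $\mathfrak g$, then all of them do. The operators $R$ with this property are
closed under products, and they include $E_d$ and $E_dX_kE_{d'}$.

An operator on $\cK$ that commutes with all $E_d$ and $X_k$ gives an operator on
the one-particle space that commutes with $\Mob$ and with the translations. These
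generate the conformal group. By the bicommutant theorem, the $*$-algebra
generated by the $E_d$ and $E_dX_kE_{d'}$ is thus weakly dense in
$\bigoplus_h\mathcal B(\cK_{(h)})\otimes1$. As the $\cK_d$ are
finite-dimensional, it contains all corners $E_d(\,\cdot\,)E_{d'}$ of this
algebra. Write $W=\bigoplus_hW_{(h)}\otimes\CC^{\tn_h}$. We have shown that
$\mathfrak g$ contains all off-diagonal blocks on each $W_{(h)}$ separately.
These generate the Lie algebra $\mathfrak{sl}(W_{(h)})$ of finite traceless
matrices.

The $G^\tn$-invariant bilinear fields form the space
$$\mathrm{Sym}^2W_{(0)}\oplus\bigoplus\nolimits_{h>0}W_{(h)}\otimes W_{(-h)},$$
where only helicities with $\tn_h>0$ are included. The summands are inequivalent
irreducible modules of $\bigoplus_h\mathfrak{sl}(W_{(h)})$. The invariant field
$\Theta_{h+1}\in V_B$ has a nonzero component in the summand labelled by $h$.
Hence $V_B$ contains all invariant bilinear fields.

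By the first fundamental theorem of invariant theory for the orthogonal and
unitary groups \cite{We}, the invariants in $V$ are spanned by Wick products of
invariant bilinear fields. For invariant $a$ and $b$, $a_{(-1)}b$ differs from
the Wick product $ab$ by invariant terms of lower degree. The Lemma follows by
induction on the degree. \qed

Proof of Theorem~\ref{t:main}(ii): Let $\cM=A^\tn(\RR_+)$. By Lemma~\ref{l:inv}
and (F1),
$$\cM^{G^\tn}\subset B(\RR_+)\subset\cM.$$
All three algebras are factors, because their modular groups are given by the
dilations, which fix only the multiples of $\Omega$.

The relative commutant $\cR$ of $\cM^{G^\tn}$ in $\cM$ is trivial, by a known
argument (cf.\ \cite{Ca}). The fixed points of $G^\tn$ in $\cR$ form the center
of $\cM^{G^\tn}$, so the action on $\cR$ is ergodic. The invariant state of an
ergodic action of a compact group is a trace \cite{HLS}. Thus the vacuum is a
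trace on $\cR$. Since $\cR$ is invariant under the modular group of $\cM$, this
group acts trivially on $\cR$, and $\cR=\CC$.

We can now apply \cite[Thm.~3.15]{ILP}: if a compact group acts faithfully on a
factor with separable predual, and the fixed-point algebra has trivial relative
commutant, then taking fixed points is a bijection from the closed subgroups onto
the intermediate subfactors. Hence $B(\RR_+)=\cM^G$ for a unique closed subgroup
$G\subset G^\tn$. So $\cF_B$ is the space of $G$-invariant vectors, and
$B=(A^\tn)^G$ by (F1).

Conversely, consider the deformation given by a triple $(\tn,\iota,G)$. It
contains the invariant fields $\Theta_d$ of $K^\tn$, so its support is
$\iota K^\tn$. By Prop.~\ref{p:lin}(ii), it determines the operators
$\iota X_k^\tn\iota^*$. These fix $\tn$, and they fix $\iota$ up to an orthogonal
map of $K^\tn$ commuting with the rotations and the $X_k^\tn$. Such a map is an
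element of $G^\tn$. Given $\iota$, the group $G$ is unique. \qed

\subsection{Boosts}

Proof of Theorem~\ref{t:main}(iii): We adapt the uniqueness argument of
\cite{BGL}. Let $\UU$ be the given representation of the Poincar\'e group on
$\cF_B$, and $U$ the free one. Both fix $\Omega$, which spans the translation
invariant vectors. For a wedge $\cW$, let $\widetilde H(\cW)$ and $H^G(\cW)$ be
the closures of $\tA(\cW)_{\rm sa}\Omega$ and of $\cA^\tn(\cW)^G_{\rm sa}\Omega$.

As in (F3), $H^G(\cW)$ is spanned by hermitian invariant Wick polynomials,
smeared in $\cW$ and applied to $\Omega$. By a partition of unity, it suffices to
smear in doublecones $O_I+\vec x\subset\cW$, on which the two nets agree. Hence
$H^G(\cW)\subset\widetilde H(\cW)$. The same inclusion holds for the opposite
wedge. Since $\tA$ is graded-local and the free net satisfies twisted wedge
duality, equality follows.

Consequently, $\gamma(\Lambda)=U(\Lambda)^{-1}\UU(\Lambda)$ preserves every
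$H^G(\cW)$, for all $\Lambda\in\mathrm{SL}(2,\CC)$. It thus commutes with the
modular groups of the wedges, which are the boosts of $U$. So $\gamma$ commutes
with $U(\mathrm{SL}(2,\CC))$, and is therefore a representation. Its kernel is a
normal subgroup containing $\SU(2)$, so $\gamma$ is trivial. \qed

\section{Summary}

For massless free fields in four dimensions, the algebras on the time axis leave
very little freedom for the momentum operators. Isotony and positivity of the
energy force them to be restrictions of second-quantized operators. Rotation
covariance and locality then force them to describe massless particles of finite
helicity. Up to symmetries of the time-axis theory, what can be chosen is a
helicity content subject to (\ref{count}), and a gauge group.

In particular, the ansatz of \cite{MR} misses nothing, and neither interactions
nor particles of infinite spin can be obtained by a deformation of this kind.

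\section{Outlook}
\label{s:out}

Prop.~\ref{p:lin} uses neither the rotations nor the number of space dimensions.
It therefore also applies when the rotations are deformed along with the momenta,
and to the massless scalar field in every even spacetime dimension $\geq4$.

Its hypothesis $d\geq1$ cannot be relaxed to $d\geq\frac12$. The even part of
four real chiral Fermi fields of dimension $\frac12$ is the tensor product of two
$\SU(2)$ current algebras at level $1$. Their stress tensors differ by a multiple
of $\psi_1\psi_2\psi_3\psi_4$. The difference $\PP$ of their translation
generators satisfies $|\PP|\leq P_0$ and (\ref{speed}), but it takes two-particle
states to four-particle states.

The M\"obius covariance of $B$ cannot be omitted from Theorem~\ref{t:main}
either. The gradient $\partial_\mu\varphi$ of the real scalar field generates a
proper subnet with cyclic vacuum, which satisfies (D1)--(D3) with the undeformed
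momenta. We do not know whether the linearity of the momenta persists for all
subnets that are covariant only under time translations and rotations.

Finally, the mass deformation of \cite[Sect.~3]{MR} transfers a representation of
the Poincar\'e group, but it is not a deformation in the sense of
Def.~\ref{d:def}. The massive field does not commute at timelike distance, so its
time-axis net is not a subnet of a massless one. For the same reason, our method
does not apply when the initial theory is massive, or when the spacetime
dimension is odd. Whether interactions can be generated in those cases remains
open.

\begin{thebibliography}{99}\itemsep0mm

\bibitem{BNRT} B. Bakalov, N.M. Nikolov, K.-H. Rehren, I. Todorov: Unitary
positive-energy representations of scalar bilocal quantum fields, Commun.\ Math.\
Phys.\ 271 (2007) 223--246.

\bibitem{BT} M. Bischoff, Y. Tanimoto: Construction of wedge-local nets of
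observables through Longo-Witten endomorphisms.\ II, Commun.\ Math.\ Phys.\ 317
(2013) 667--695.

\bibitem{Bo} H.-J. Borchers: The CPT-theorem in two-dimensional theories of local
observables, Commun.\ Math.\ Phys.\ 143 (1992) 315--332.

\bibitem{BGL} R. Brunetti, D. Guido, R. Longo: Modular structure and duality in
conformal quantum field theory, Commun.\ Math.\ Phys.\ 156 (1993) 201--219.

\bibitem{BDL} D. Buchholz, C. D'Antoni, R. Longo: Nuclearity and thermal states
in conformal field theory, Commun.\ Math.\ Phys.\ 270 (2007) 267--293.

\bibitem{Ca} S. Carpi: Classification of subsystems for the Haag-Kastler nets
generated by $c=1$ chiral current algebras, Lett.\ Math.\ Phys.\ 47 (1999)
353--364.

\bibitem{CC} S. Carpi, R. Conti: Classification of subsystems for local nets with
trivial superselection structure, Commun.\ Math.\ Phys.\ 217 (2001) 89--106; and:
Classification of subsystems for graded-local nets with trivial superselection
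structure, Commun.\ Math.\ Phys.\ 253 (2005) 423--449.

\bibitem{CKL} S. Carpi, Y. Kawahigashi, R. Longo: Structure and classification of
superconformal nets, Ann.\ Henri Poincar\'e 9 (2008) 1069--1121.

\bibitem{CKLW} S. Carpi, Y. Kawahigashi, R. Longo, M. Weiner: From vertex
operator algebras to conformal nets and back, Mem.\ Amer.\ Math.\ Soc.\ 254
(2018), no.\ 1213.

\bibitem{FJ} K. Fredenhagen, M. J\"or\ss: Conformal Haag-Kastler nets, pointlike
localized fields and the existence of operator product expansions, Commun.\
Math.\ Phys.\ 176 (1996) 541--554.

\bibitem{HLS} R. H{\o}egh-Krohn, M.B. Landstad, E. St{\o}rmer: Compact ergodic
groups of automorphisms, Ann.\ of Math.\ 114 (1981) 75--86.

\bibitem{ILP} M. Izumi, R. Longo, S. Popa: A Galois correspondence for compact
groups of automorphisms of von Neumann algebras with a generalization to Kac
algebras, J. Funct.\ Anal.\ 155 (1998) 25--63.

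\bibitem{Ka} V. Kac: {\em Vertex Algebras for Beginners}, 2nd ed., Amer.\ Math.\
Soc., 1998.

\bibitem{LMPR} R. Longo, V. Morinelli, F. Preta, K.-H. Rehren: Split property for
free massless finite helicity fields, Ann.\ Henri Poincar\'e 20 (2019)
2555--2584, arXiv:1806.04967.

\bibitem{LW} R. Longo, E. Witten: An algebraic construction of boundary quantum
field theory, Commun.\ Math.\ Phys.\ 303 (2011) 213--232.

\bibitem{Ma} G. Mack: All unitary ray representations of the conformal group
$\SU(2,2)$ with positive energy, Commun.\ Math.\ Phys.\ 55 (1977) 1--28.

\bibitem{MR} V. Morinelli, K.-H. Rehren: Spacelike deformations: higher-helicity
fields from scalar fields, Lett.\ Math.\ Phys.\ 110 (2020) 2019--2038,
arXiv:1905.08714.

\bibitem{RTT} C. Raymond, Y. Tanimoto, J.E. Tener: Unitary vertex algebras and
Wightman conformal field theories, Commun.\ Math.\ Phys.\ 395 (2022) 299--330,
arXiv:2203.10795.

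\bibitem{Ta} M. Takesaki: Conditional expectations in von Neumann algebras,
J. Funct.\ Anal.\ 9 (1972) 306--321.

\bibitem{We} H. Weyl: {\em The Classical Groups}, Princeton University Press,
1939.

\end{thebibliography}

\end{document}
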